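\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\overline{\eta}}
\newcommand{\bl}{\overline{\lambda}}

\begin{document}

\title{Pieri-Type Formulas of Every Degree for the\\ Nonsymmetric Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the product of an arbitrary symmetric polynomial and a nonsymmetric Macdonald polynomial $E_\eta$ in the basis $\{E_\lambda\}$. Each coefficient is an explicit product times the trace of a single explicit element of a Hecke algebra. For Macdonald's one-row function $g_r$ the coefficients factorise completely, for every $r$. This gives the product of $E_\eta$ with any one-row nonsymmetric Macdonald polynomial, and a tableau formula for the generating function of all the structure constants. For the elementary symmetric function $e_r$ the trace is that of Ocneanu. We determine exactly which of the coefficients of $e_rE_\eta$ are nonzero, and we show that they factorise, as functions of the eigenvalues, exactly when an associated permutation avoids three patterns. We also evaluate all the generalised binomial coefficients.
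\end{abstract}

\section{Introduction}

We work with Laurent polynomials in $z=(z_1,\dots,z_n)$ over $\mathbb{Q}(q,t)$. Let $s_i$ interchange $z_i$ and $z_{i+1}$, and put
\[
T_i:=t+\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}(s_i-1),\qquad (\omega f)(z):=f(qz_n,z_1,\dots,z_{n-1}).
\]
For a composition $\eta$, the nonsymmetric Macdonald polynomial $E_\eta=E_\eta(z;q,t)$ is the joint eigenfunction of the operators $Y_i:=t^{i-n}T_i\cdots T_{n-1}\omega T_1^{-1}\cdots T_{i-1}^{-1}$ with eigenvalues
\[
\be_i:=q^{\eta_i}t^{-l'_\eta(i)},\qquad l'_\eta(i):=\#\{j<i:\eta_j\ge\eta_i\}+\#\{j>i:\eta_j>\eta_i\},
\]
in which $z^\eta$ has coefficient $1$. The rule $E_{\eta+(1^n)}=z_1\cdots z_nE_\eta$ extends the definition to $\eta\in\mathbb{Z}^n$. We write $|\eta|$ for the sum of the parts and $\eta^+$ for their decreasing rearrangement.

Our formulas are simplest in the normalisation
\[
\E_\eta:=E_\eta/E_\eta(t^\delta),\qquad t^\delta:=(1,t,\dots,t^{n-1}).
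\]
The denominator is a known nonzero product \cite{Ch,Ma1}. For a composition $\eta$ and a node $s=(i,j)$ with $1\le j\le\eta_i$, let $a(s):=\eta_i-j$ and $l(s):=\#\{k>i:j\le\eta_k\le\eta_i\}+\#\{k<i:j\le\eta_k+1\le\eta_i\}$. Put $l(\eta):=\sum_sl(s)$ and
\[
d_\eta:=\prod_s(1-q^{a(s)+1}t^{l(s)+1}),\qquad d'_\eta:=\prod_s(1-q^{a(s)+1}t^{l(s)}).
\]
Then $E_\eta(t^\delta)=t^{l(\eta)}d_\eta^{-1}\prod_{k=1}^n(qt^{n+1-k};q)_{\eta^+_k}$, where $(u;q)_m:=\prod_{j=0}^{m-1}(1-uq^j)$. To pass from an expansion of $f\E_\eta$ to one of $fE_\eta$, multiply the coefficient indexed by $\lambda$ by $E_\eta(t^\delta)/E_\lambda(t^\delta)$.

\medskip
The symmetric Macdonald polynomials $P_\kappa$ obey two Pieri formulas with factorised coefficients \cite[VI.6]{Mac}. One is for multiplication by $e_r$. The other is for multiplication by $g_r$, where
\[
\sum_{r\ge0}g_r(z)u^r:=\prod_{i}\frac{(tuz_i;q)_\infty}{(uz_i;q)_\infty}.
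\]
In the nonsymmetric theory, Baratta \cite{B1} found product formulas for the coefficients of $z_iE_\eta$, $e_1E_\eta$ and $e_{n-1}E_\eta$; see also Lascoux \cite{La}. Halverson and Ram \cite{HR} rederived these with intertwiners and treated the multipliers $E_{\pm\varepsilon_j}$, where $\varepsilon_j$ is a unit vector. The corresponding results for Jack polynomials are due to Marshall \cite{Ma2}, Forrester and McAnally \cite{FM}, and Sch\"utzer \cite{Sc}.

Less is known in higher degree. Yip \cite{Yip} expresses products of Macdonald polynomials as sums over alcove walks. Baratta \cite{B2} gives a recursive formula for the coefficients of $e_rE_\eta$ and, following \cite{FM}, a necessary condition for them to be nonzero. Her computations show that some of these coefficients factorise and others do not, and she raises the problem of telling the two kinds apart \cite{B2,B3}.

\medskip
The objective of this paper is a closed formula for $f\E_\eta$ for every symmetric polynomial $f$. Extend the eigenvalues to all integer indices by $\be_{i+n}:=q\be_i$. There is then a unique permutation $w=w_{\lambda/\eta}$ of $\mathbb{Z}$ with
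\begin{equation}\label{w}
\bl_i=\be_{w(i)}\qquad(i\in\mathbb{Z}),
\end{equation}
and it induces a permutation $\overline w$ of $\mathbb{Z}/n\mathbb{Z}$. To $w$ we attach two products $A_w$, $B_w$ and an element $\beta_w$ of the Hecke algebra of $S_r$, where $r=|\lambda|-|\eta|$. Our main result, Proposition \ref{main}, says that the coefficient of $\E_\lambda$ in $f\E_\eta$ is $A_wB_w$ times a trace of $\beta_w$. The trace depends only on $f$.

The trivial character gives the nonsymmetric form of Macdonald's second Pieri formula (Proposition \ref{gr}):
\begin{equation}\label{introg}
g_r\,\E_\eta=\sum_\lambda\sgn(\overline w)\prod_{\substack{1\le i\le n\\ w(i)>i}}\Bigg(\frac{1-t}{1-\bl_i/\be_i}\prod_{i<j<w(i)}\frac{1-t\bl_i/\be_j}{1-\bl_i/\be_j}\Bigg)\E_\lambda .
\end{equation}
The sum is over those $\lambda$ with $|\lambda|=|\eta|+r$ and $w(i)\ge i$ for all $i$. From (\ref{introg}) we obtain $\E_{r\varepsilon_j}\E_\eta$ (Proposition \ref{onerow}) and a tableau formula which encodes all the products $E_\mu\E_\eta$ (Proposition \ref{tableau}). For general nonsymmetric $E_\mu$ we obtain the structure constants only through this generating function.

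Ocneanu's trace gives $e_r\E_\eta$ for all $r$ (Proposition \ref{er}). We prove that the necessary condition of \cite{FM,B2} is also sufficient (Proposition \ref{support}). Proposition \ref{pattern} answers Baratta's question for generic eigenvalues: the coefficient is a product if and only if $\overline w$ contains none of $(13)(24)$, $(13524)$, $(14253)$. In particular no product formula for $e_r$ exists when $2\le r\le n-2$. The generalised binomial coefficients are evaluated in Corollary \ref{binomial}, and the final section treats the Jack limit.

\medskip
The strategy is to use the proposed coefficients to define an operator, and to show that it commutes with the affine Hecke algebra. It must then be multiplication by a symmetric polynomial, which we identify by letting the parts of $\eta$ move far apart. The commutation is proved by the transfer matrix method of solvable lattice models.

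Several ingredients have precedents. Products such as $\beta_w$ are the Yang--Baxter elements of \cite{LLT}. In the symmetric theory, Garbali and Gunna \cite{GG} wrote skew Macdonald functions as partition functions on a cone, and Novelli and Thibon \cite{NT} related Macdonald polynomials to traces of Yang--Baxter elements. The sets $S_k$ below are the juggling states of Knutson, Lam and Speyer \cite{KLS}, and Galashin and Lam \cite{GL} connected bounded affine permutations with Ocneanu's trace. Factorised expressions resembling (\ref{introg}) occur in the difference operators of Noumi and Sano \cite{NS} and in Negu\c{t}'s work on affine Laumon spaces \cite{Ne}. Our proofs do not rely on the results of these papers.

\section{Hecke Operators and the Exchange Relation}\label{exchange}

As in \cite{B1}, the basic rational functions are
\[
a(u,v):=\frac{(t-1)u}{u-v},\qquad b(u,v):=\frac{u-tv}{u-v}.
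\]
They depend only on $v/u$. They satisfy $b(u,v)=t-a(u,v)=1+a(v,u)$ and
\begin{equation}\label{aa}
a(u,v)\,a(v,p)=a(u,p)\big(a(u,v)+a(v,p)-t+1\big).
\end{equation}

Put $\Phi:=z_nT_{n-1}^{-1}\cdots T_1^{-1}$ and $\Phi\eta:=(\eta_2,\dots,\eta_n,\eta_1+1)$. It is known \cite{BF,MN} that $\Phi E_\eta$ is a multiple of $E_{\Phi\eta}$, and that $(T_i-a(\be_i,\be_{i+1}))E_\eta$ is a multiple of $E_{s_i\eta}$ which vanishes when $\eta_i=\eta_{i+1}$. Since $(T_if)(t^\delta)=tf(t^\delta)$ for every $f$, evaluation at $t^\delta$ fixes the constants:
\begin{equation}\label{rec}
T_i\E_\eta=a(\be_i,\be_{i+1})\E_\eta+b(\be_i,\be_{i+1})\E_{s_i\eta},\qquad\Phi\E_\eta=\E_{\Phi\eta}.
\end{equation}
If $\eta_i=\eta_{i+1}$ then $\be_i=t\be_{i+1}$, and the second coefficient is zero. Otherwise $\overline{s_i\eta}=s_i\be$, where $s_i$ acts on sequences by interchanging the entries $i+kn$ and $i+1+kn$ for all $k$. Also $(\overline{\Phi\eta})_j=\be_{j+1}$.

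We regard the monomial $q^{c-1}t^{1-k}$, for $c\in\mathbb{Z}$ and $1\le k\le n$, as the cell in row $k$ and column $c$. The entries $\be_1,\dots,\be_n$ are the monomials $q^{\eta_k^+}t^{1-k}$ in some order. So $j\mapsto\be_j$ is a bijection from $\mathbb{Z}$ to the set of cells, and (\ref{w}) makes sense. Moreover
\begin{equation}\label{standard}
\be_j=t\be_k\quad\Longrightarrow\quad j<k.
\end{equation}
To see this, apply a power of $\Phi$ so that $j=1$, and write $k=k_0+mn$ with $1\le k_0\le n$. Then $l'_\eta(k_0)=l'_\eta(1)+1$, so $k_0>1$ and $m=\eta_1-\eta_{k_0}\ge0$.

An \emph{affine permutation} is a bijection $w$ of $\mathbb{Z}$ with $w(i+n)=w(i)+n$. Its \emph{degree} is $\frac1n\sum_{i=1}^n(w(i)-i)$. We call $w$ \emph{positive} if $w(i)\ge i$ for all $i$, and \emph{bounded} if $i\le w(i)\le i+n$ for all $i$. The permutation $w_{\lambda/\eta}$ has degree $|\lambda|-|\eta|$. Its positivity is a restatement of Knop's order $\eta\preceq\lambda$ \cite{Kn}.

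Let $y_1,\dots,y_n$ be indeterminates, put $y_{j+n}:=qy_j$, and write $x_i:=y_{w(i)}$. Then $w$ is positive if and only if $\{y_j:j\le k\}\subseteq\{x_j:j\le k\}$ for every $k$. In that case we define the \emph{states}
\[
S_k:=\{x_j:j\le k\}\setminus\{y_j:j\le k\}=\{x_i:i\le k<w(i)\}.
\]
If $x_k=y_k$ then $S_k=S_{k-1}$, and this set does not contain $y_k$. Otherwise $S_k$ arises from $S_{k-1}$ by replacing $y_k$ with $x_k$. The common size of the states is the degree of $w$, because $\sum_{k=1}^n|S_k|=\sum_{i=1}^n(w(i)-i)$.

\begin{lemma}\label{strips}
Let $w=w_{\lambda/\eta}$ and specialise $y=\be$, $x=\bl$. Then $w$ is positive if and only if $(\Phi^k\eta)^+\subseteq(\Phi^k\lambda)^+$ for all $k$, and in that case $S_k$ is the set of cells of $(\Phi^k\lambda)^+/(\Phi^k\eta)^+$. For positive $w$:
\begin{enumerate}
\item[(a)] all the $S_k$ are horizontal strips if and only if $\be_j\ne t\bl_i$ whenever $i<j<w(i)$;
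\item[(b)] all the $S_k$ are vertical strips if and only if $w$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{\be_j:j\le k\}$ consists of the cells $(l,c)$ with $c\le(\Phi^k\eta)^+_l$. This gives the first statement.

Suppose that $\be_j=t\bl_i$ is the cell directly above $\bl_i$. By (\ref{standard}) we have $j<w(i)$ and $w^{-1}(j)<i$. So both cells lie in $S_k$ exactly when $i\le k<j$, which gives (a). The horizontally adjacent cells $\bl_i$ and $\bl_{i+n}$ both lie in $S_k$ exactly when $i+n\le k<w(i)$, which gives (b).
\end{proof}

Let $\mathcal{H}_r$ be the Hecke algebra of $S_r$, with generators $H_1,\dots,H_{r-1}$ subject to the braid relations and $(H_k-t)(H_k+1)=0$. Put
\[
\rho_k(u,v):=a(u,v)-H_k .
\]
Let $w$ be positive of degree $r$. A pair $(i,j)$ with $i<j<w(i)$ is a \emph{crossing} if $w^{-1}(j)<i$, and a \emph{nesting} if $w^{-1}(j)>i$. Products over such pairs are always taken with $1\le i\le n$. For given $i$, let $j_1<\dots<j_m$ be the integers for which $(i,j)$ is a crossing. We define
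\begin{equation}\label{ABbeta}
\begin{gathered}
A_w:=\prod_{\substack{1\le i\le n\\w(i)>i}}a(y_i,x_i),\qquad B_w:=\prod_{(i,j)\text{ nesting}}b(y_j,x_i),\\
\beta^{(i)}:=\rho_1(y_{j_1},x_i)\cdots\rho_m(y_{j_m},x_i),\qquad\beta_w:=\beta^{(1)}\cdots\beta^{(n)}\in\mathcal{H}_r .
\end{gathered}
\end{equation}
For example, if $w(i)=i+2$ then $B_w=1$ and $\beta_w=\prod_{i=1}^n\rho_1(y_{i+1},y_{i+2})$.

A \emph{trace} on $\mathcal{H}_r$ is a linear form $\chi$ with $\chi(hh')=\chi(h'h)$. Given a trace, put
\[
D^\chi(y,x):=A_wB_w\,\chi(\beta_w)
\]
if $w$ is positive of degree $r$, and $D^\chi(y,x):=0$ otherwise. The only denominators involving $y$ are differences $y_j-y_k$ with $j\ne k$. So the specialisation $y=\be$ is always allowed.

We now rewrite $D^\chi$ as the trace of a product of local factors. The quadratic relation and (\ref{aa}) give
\begin{gather}
\rho_k(u,v)\rho_k(v,u)=b(u,v)b(v,u),\label{unitary}\\
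\rho_k(v,u)\rho_{k+1}(p,u)\rho_k(p,v)=\rho_{k+1}(p,v)\rho_k(p,u)\rho_{k+1}(v,u),\label{YB}\\
\rho_k(u,v)\rho_k(v,p)=t+\frac{a(u,v)a(v,p)}{a(u,p)}\,\rho_k(u,p).\label{fuse}
\end{gather}
Let $\bu,\bu',\bu''$ be orderings of one $r$-element subset of $\{y_j\}$. By (\ref{unitary}) and (\ref{YB}) there are unique elements $R(\bu,\bu')\in\mathcal{H}_r$ with $R(\bu,\bu)=1$ and
\[
R(\bu,\bu')R(\bu',\bu'')=R(\bu,\bu''),\qquad R(\bu,s_k\bu)=\frac{\rho_k(u_{k+1},u_k)}{b(u_{k+1},u_k)} .
\]
Choose an ordering $\bu^k$ of each $S_k$, with $\bu^{k+n}=q\bu^k$. Let $\bv$ be any ordering of $S_{k-1}\setminus\{y_k\}$, and put
\begin{equation}\label{L}
L_k:=\prod_{v\in\bv}b(y_k,v)\times
\begin{cases}
R(\bu^{k-1},\bu^k),&x_k=y_k,\\
a(y_k,x_k)\,R\big(\bu^{k-1},(y_k,\bv)\big)\,R\big((x_k,\bv),\bu^k\big),&x_k\ne y_k.
\end{cases}
\end{equation}
This does not depend on $\bv$, since $R((y_k,\bv),(y_k,\bv'))=R((x_k,\bv),(x_k,\bv'))$.

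\begin{lemma}\label{local}
For any choice of the orderings, $D^\chi(y,x)=\chi(L_1\cdots L_n)$.
\end{lemma}

\begin{proof}
A change of the orderings conjugates $L_1\cdots L_n$, because $R(q\bu,q\bu')=R(\bu,\bu')$. So we may order every state by increasing index of $y$. Then $y_i$ comes first in $\bu^{i-1}$ whenever it occurs there, and the $R$-factors of $L_i$ multiply to $\beta^{(i)}/\prod_lb(y_{j_l},x_i)$.

Since $S_{j-1}\setminus\{y_j\}=\{x_i:i<j<w(i)\}$, periodicity shows that the scalar factors of $L_1,\dots,L_n$ multiply to $A_w\prod_{i<j<w(i)}b(y_j,x_i)$. The crossings cancel and the nestings leave $B_w$.
\end{proof}

\begin{lemma}\label{RLL}
For $1\le i<n$,
\[
\big(a(y_i,y_{i+1})-a(x_i,x_{i+1})\big)D^\chi(y,x)+b(y_i,y_{i+1})D^\chi(s_iy,x)=b(x_{i+1},x_i)D^\chi(y,s_ix).
\]
\end{lemma}

\begin{proof}
To shorten the notation we take $i=1$; the argument is the same for all $i$. For $k\not\equiv1\pmod n$ the sets $\{y_j:j\le k\}$ and $\{x_j:j\le k\}$ are the same in all three terms. If the first is not contained in the second for some such $k$, then all three terms vanish. Otherwise the three terms have the same states $S_k$ for these $k$, and we order them in the same way. The factors $L_3,\dots,L_n$ then agree.

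There is a set $U$ of size $r+2$, containing $x_1,x_2,y_1,y_2$, with $S_0=U\setminus\{x_1,x_2\}$ and $S_2=U\setminus\{y_1,y_2\}$. The pair $(y,x)$ is positive unless $y_1=x_2$. Write $M(y_1,y_2;x_1,x_2):=L_1L_2$, and set it equal to $0$ if $y_1=x_2$. It suffices to prove
\begin{multline}\label{M}
\big(a(y_1,y_2)-a(x_1,x_2)\big)M(y_1,y_2;x_1,x_2)+b(y_1,y_2)M(y_2,y_1;x_1,x_2)\\
=b(x_2,x_1)M(y_1,y_2;x_2,x_1).
\end{multline}
Let $\bv$ be an ordering of $U\setminus\{x_1,x_2,y_1,y_2\}$. We suppress the common factor $\prod_{v\in\bv}b(y_1,v)b(y_2,v)$ and distinguish three cases.

\emph{The sets $\{x_1,x_2\}$ and $\{y_1,y_2\}$ are equal.} Order both $S_0$ and $S_2$ as $\bv$. Then $M(y_1,y_2;y_1,y_2)=M(y_2,y_1;y_2,y_1)=1$ and the other two values are $0$. So (\ref{M}) holds.

\emph{The sets have one common element.} Write $\{y_1,y_2\}=\{c,p\}$ and $\{x_1,x_2\}=\{c,p'\}$. Order $S_0$ as $(p,\bv)$ and $S_2$ as $(p',\bv)$. Put $a_1:=a(p,c)$, $a_2:=a(c,p')$ and $\sigma:=a_1+a_2-t+1$. After division by $a(p,p')$, formulas (\ref{L}) and (\ref{aa}) give
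\begin{align*}
M(c,p;c,p')&=1+a_1,&M(p,c;p',c)&=t-a_2,\\
M(p,c;c,p')&=\sigma,&M(c,p;p',c)&=0.
\end{align*}
The four instances of (\ref{M}), in the same order, are the identities
\begin{gather*}
-\sigma(1+a_1)+(1+a_1)\sigma=0,\qquad\sigma(t-a_2)=(t-a_2)\sigma,\\
(a_1-a_2)\sigma+(t-a_1)(1+a_1)=(1+a_2)(t-a_2),\qquad(1+a_1)(t-a_2)=(t-a_2)(1+a_1).
\end{gather*}

\emph{The sets are disjoint.} Order $S_0$ as $(y_1,y_2,\bv)$ and $S_2$ as $(x_2,x_1,\bv)$. Then
\begin{align*}
M(y_1,y_2;x_1,x_2)&=a(y_1,x_1)a(y_2,x_2)\,b(y_1,y_2)\,\rho_1(y_2,x_1),\\
M(y_2,y_1;x_1,x_2)&=a(y_2,x_1)a(y_1,x_2)\,\rho_1(y_2,y_1)\rho_1(y_1,x_1),\\
M(y_1,y_2;x_2,x_1)&=a(y_2,x_1)a(y_1,x_2)\,\frac{b(y_1,y_2)}{b(x_2,x_1)}\,\rho_1(y_2,x_2)\rho_1(x_2,x_1).
\end{align*}
Apply (\ref{fuse}) to the last two lines. In (\ref{M}) the terms coming from the summand $t$ cancel. The remaining terms are multiples of $b(y_1,y_2)\rho_1(y_2,x_1)$, and (\ref{M}) reduces to
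\begin{multline*}
\big(a(y_1,y_2)-a(x_1,x_2)\big)a(y_1,x_1)a(y_2,x_2)\\
=a(y_1,x_2)\big(a(y_2,x_2)a(x_2,x_1)-a(y_2,y_1)a(y_1,x_1)\big).
\end{multline*}
Both sides equal
\[
\frac{(t-1)^3\,y_1y_2\,(x_1y_2-x_2y_1)}{(y_1-y_2)(x_1-x_2)(y_1-x_1)(y_2-x_2)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{central}
For every trace $\chi$ on $\mathcal{H}_r$, the linear operator $\mathcal{D}^\chi\E_\eta:=\sum_\lambda D^\chi(\be,\bl)\E_\lambda$ is multiplication by a homogeneous symmetric polynomial of degree $r$.
\end{proposition}

\begin{proof}
The sum is finite, since there are finitely many positive affine permutations of degree $r$. Lemma \ref{local} and the cyclicity of $\chi$ show that $\mathcal{D}^\chi$ commutes with $\Phi$.

Put $y=\be$ and $x=\bl$. By (\ref{rec}), the coefficient of $\E_\lambda$ in $\mathcal{D}^\chi T_i\E_\eta$ is
\[
a(y_i,y_{i+1})D^\chi(y,x)+b(y_i,y_{i+1})D^\chi(s_iy,x).
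\]
If $\lambda_i\ne\lambda_{i+1}$, its coefficient in $T_i\mathcal{D}^\chi\E_\eta$ is
\[
a(x_i,x_{i+1})D^\chi(y,x)+b(x_{i+1},x_i)D^\chi(y,s_ix).
\]
This remains true when $\lambda_i=\lambda_{i+1}$, because then $D^\chi(y,s_ix)=0$. Indeed, $x':=s_ix$ has $x'_{i+1}=tx'_i$, so by (\ref{standard}) its permutation $w'$ has $w'(i+1)<w'(i)$. If $w'$ is positive, then $(i,w'(i+1))$ is a nesting, and $B_{w'}$ contains the factor $b(tx'_i,x'_i)=0$.

Lemma \ref{RLL} now shows that $\mathcal{D}^\chi$ commutes with $T_i$. Hence it commutes with $z_n=\Phi T_1\cdots T_{n-1}$ and with each $z_i=tT_i^{-1}z_{i+1}T_i^{-1}$. It is therefore multiplication by $F:=\mathcal{D}^\chi1$. We have $T_iF=tF$, so $F$ is symmetric. By Lemma \ref{strips}, $F$ involves only those $\E_\lambda$ with nonnegative parts and $|\lambda|=r$.
\end{proof}

\section{The Product $fE_\eta$ for Symmetric $f$}

It remains to identify the polynomial in Proposition \ref{central}. Let $\chi^\nu$, for $\nu\vdash r$, be the irreducible characters of $\mathcal{H}_r$. They are labelled so that $\chi^{(r)}(H_k)=t$ and $\chi^{(1^r)}(H_k)=-1$, and they span the space of traces. With $s_\nu(X)$ the Schur functions in an auxiliary alphabet $X$, put
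\[
\ch(h):=\sum_{\nu\vdash r}\chi^\nu(h)\,s_\nu(X).
\]
Write $h\otimes h'$ for the image of a tensor under $\mathcal{H}_k\otimes\mathcal{H}_l\subset\mathcal{H}_{k+l}$. Let $H_{(k)}:=H_1\cdots H_{k-1}\in\mathcal{H}_k$ and $H_\mu:=H_{(\mu_1)}\otimes H_{(\mu_2)}\otimes\cdots$. Ram's Frobenius formula \cite{Ram} states that
\begin{equation}\label{frob}
\ch(H_\mu)=\prod_i\frac{\gamma_{\mu_i}(X)}{t-1},\qquad\text{where}\quad\sum_{k\ge0}\gamma_k(X)u^k:=\prod_j\frac{1-uX_j}{1-tuX_j},
\end{equation}
and a trace is determined by its values on the $H_\mu$.

We also need the basis $\widehat s_\nu:=\det(g_{\nu_i-i+j})$. It is dual to $\{s_\nu\}$ for Macdonald's scalar product $\langle\,,\rangle_{q,t}$. In other words, with $p_k$ the power sums,
\begin{equation}\label{cauchy}
\sum_\nu\widehat s_\nu(z)s_\nu(X)=\sum_{\kappa\in\mathbb{N}^n}z^\kappa g_{\kappa_1}(X)\cdots g_{\kappa_n}(X)=\exp\sum_{k\ge1}\frac{1-t^k}{1-q^k}\frac{p_k(z)p_k(X)}{k}.
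\end{equation}
We abbreviate $D^\nu:=(-1)^rD^{\chi^\nu}$.

\begin{lemma}\label{limit}
Let $y_i=c_iq^{Ni}$ for $1\le i\le n$, where the $c_i$ are fixed monomials in $q$ and $t$. Let $N\to\infty$ in the $q$-adic topology of $\mathbb{Q}(t)((q))$, and let $w$ be positive of degree $r$. If $\overline w$ is not the identity then $D^\nu(y,x)\to0$. If $w(i)=i+n\kappa_i$ for $1\le i\le n$, then $D^\nu(y,x)$ tends to the coefficient of $z^\kappa$ in $\widehat s_\nu(t^{n-1}z_1,\dots,tz_{n-1},z_n)$.
\end{lemma}

\begin{proof}
Say that $q^my_i$ has class $i$, for $1\le i\le n$. If $u$ and $v$ have the same class, then $a(u,v)$ and $b(u,v)$ do not depend on $N$. If the class of $u$ is the smaller, they tend to $t-1$ and $1$. If it is the larger, they tend to $0$ and $t$. So every factor in (\ref{ABbeta}) converges. If $\overline w$ is not the identity, then some $x_i$ has smaller class than $y_i$, and $A_w\to0$.

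Now let $w(i)=i+n\kappa_i$. Order each state first by class and then by index, so that the elements of class $i$ form a block of length $\kappa_i$. In $L_i$, the element $y_i$ moves to the front past the earlier blocks, and $x_i=q^{\kappa_i}y_i$ moves back past them. By (\ref{unitary}) these two moves cancel in the limit. The element $x_i$ then moves to the end of its own block. The factors $b(y_i,v)$ with $v$ of another class contribute $t^{\kappa_1+\dots+\kappa_{i-1}}$. Hence
\begin{gather*}
L_1\cdots L_n\to t^{\sum_i(n-i)\kappa_i}\,\delta_{\kappa_1}\otimes\dots\otimes\delta_{\kappa_n},\\
\delta_0:=1,\qquad\delta_m:=a(1,q^m)\,\rho_1(1,q^{m-1})\cdots\rho_{m-1}(1,q).
\end{gather*}
Expand $\delta_m$ according to the first $\rho_k$ from which the scalar term is taken. This gives
\[
\delta_m=\frac{t-1}{1-q^m}\sum_{k=1}^m(-1)^{k-1}H_{(k)}\otimes\delta_{m-k}.
\]
So $\delta_m$ is a linear combination of the $H_\mu$, and by (\ref{frob}) the map $\ch$ is multiplicative on tensor products of such elements. The symmetric functions $G_m:=(-1)^m\ch(\delta_m)$ therefore satisfy $q^mG_m=\sum_{k=0}^m\gamma_kG_{m-k}$, with $G_0=1$. By their generating function the $g_m(X)$ satisfy the same recurrence, so $G_m=g_m(X)$. Thus
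\[
(-1)^r\ch(\delta_{\kappa_1}\otimes\dots\otimes\delta_{\kappa_n})=g_{\kappa_1}(X)\cdots g_{\kappa_n}(X).
\]
By (\ref{cauchy}), the coefficient of $s_\nu(X)$ here is the coefficient of $z^\kappa$ in $\widehat s_\nu(z)$.
\end{proof}

\begin{proposition}\label{main}
For all $\eta\in\mathbb{Z}^n$ and $\nu\vdash r$,
\begin{equation}\label{mainformula}
\widehat s_\nu(z)\,\E_\eta=(-1)^r\sum_\lambda A_wB_w\,\chi^\nu(\beta_w)\,\E_\lambda .
\end{equation}
The sum is over those $\lambda$ for which $w=w_{\lambda/\eta}$ is positive of degree $r$, and (\ref{ABbeta}) is evaluated at $y=\be$, $x=\bl$. Consequently, for any symmetric function $f$ of degree $r$,
\begin{equation}\label{anyf}
f(z)\,\E_\eta=(-1)^r\sum_\lambda A_wB_w\,\langle f,\ch(\beta_w)\rangle_{q,t}\,\E_\lambda .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{central}, the right hand side of (\ref{mainformula}) is $F_\nu\E_\eta$ for a symmetric polynomial $F_\nu$ that does not depend on $\eta$. We must show that $F_\nu=\widehat s_\nu$. Let $\eta^N:=(N,2N,\dots,nN)$. For $N>r$, every positive $w$ of degree $r$ equals $w_{\lambda/\eta^N}$ for exactly one $\lambda$.

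First take $\nu=(r)$. Since $\chi^{(r)}(\rho_k(u,v))=-b(u,v)$, we have
\begin{equation}\label{trivial}
D^{(r)}(y,x)=(-1)^{r+\#\text{crossings}}A_w\prod_{i<j<w(i)}b(y_j,x_i).
\end{equation}
By Lemma \ref{strips}(a), $D^{(r)}(\be,\bl)$ vanishes unless $\lambda^+/\eta^+$ is a horizontal strip. Taking $\eta=0$, we see that $F_{(r)}$ lies in the span of the $E_\lambda$ with $\lambda^+=(r)$. Each $P_\kappa$ lies in the span of the $E_\lambda$ with $\lambda^+=\kappa$ \cite{Ma1}. So $F_{(r)}$ is a multiple of $P_{(r)}$, and hence of $g_r$ \cite[VI (4.9)]{Mac}. To find the constant, evaluate $F_{(r)}\E_{\eta^N}=\sum_\lambda D^{(r)}(\overline{\eta^N},\bl)\E_\lambda$ at $t^\delta$ and let $N\to\infty$. Lemma \ref{limit} gives $F_{(r)}(t^\delta)=g_r(t^\delta)$, which equals $(t^n;q)_r/(q;q)_r\ne0$. Thus $F_{(r)}=g_r$.

Next we claim that, for every homogeneous symmetric polynomial $f$ and every $\kappa\in\mathbb{N}^n$, the coefficient of $\E_{\eta^N+\kappa}$ in $f\E_{\eta^N}$ tends to the coefficient of $z^\kappa$ in $f(t^{n-1}z_1,\dots,z_n)$. By linearity we may take $f=g_{r_1}\cdots g_{r_m}$. Apply the factors one at a time, using the case just proved. For large $N$ the coefficient is a sum over a fixed finite set of sequences $(w_1,\dots,w_m)$, and each term is a product of $m$ convergent factors. If some $\overline{w_k}$ is not the identity, then Lemma \ref{limit}, applied at the first such step, shows that the term tends to $0$. The same lemma evaluates the remaining terms, and the claim follows.

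Apply the claim to $f=F_\nu$ and compare with Lemma \ref{limit}. The polynomials $F_\nu$ and $\widehat s_\nu$ have the same coefficients, which proves (\ref{mainformula}). Formula (\ref{anyf}) follows from $f=\sum_\nu\langle f,s_\nu\rangle_{q,t}\,\widehat s_\nu$.
\end{proof}

Taking $f=P_\kappa$ in (\ref{anyf}) expands the product of any symmetric Macdonald polynomial with any nonsymmetric one. The formula also extends to certain multipliers that are not symmetric. For $0\le k\le n$ put
\[
f^{[k]}(z):=f(z_1,\dots,z_k,qz_{k+1},\dots,qz_n),\qquad\theta_k:=\prod_{i=k+1}^n\bl_i/\be_i .
\]

\begin{corollary}\label{twist}
If $f$ is symmetric, the coefficient of $\E_\lambda$ in $f^{[k]}\E_\eta$ is $\theta_k$ times its coefficient in $f\E_\eta$. In particular, for $r\ge1$ and $1\le j\le n$,
\[
z_j^r\,\E_\eta=\sum_\lambda\frac{\theta_j-\theta_{j-1}}{1-t^r}\sum_{m=0}^{r-1}(-1)^mD^{(r-m,1^m)}(\be,\bl)\,\E_\lambda .
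\]
\end{corollary}

\begin{proof}
The operator $\Psi:=z_n\omega=t^{n-1}\Phi Y_1$ satisfies $\Psi\E_\eta=t^{n-1}\be_1\E_{\Phi\eta}$. As multiplication operators, $f^{[k]}=\Psi^{n-k}f\Psi^{k-n}$. Since $f$ commutes with $\Phi$, the first statement follows. For the second, use $p_r^{[j]}-p_r^{[j-1]}=(1-q^r)z_j^r$ and $(1-t^r)p_r=(1-q^r)\sum_m(-1)^m\widehat s_{(r-m,1^m)}$.
\end{proof}

The case $r=1$ is the product $z_jE_\eta$ treated in \cite{B1}.

\section{The Pieri-type Formula for $g_r$ and the Structure Constants}

Write $\varphi_{\lambda/\eta}$ for the coefficient of $\E_\lambda$ in $g_r\E_\eta$, where $r=|\lambda|-|\eta|$. It is zero if $r<0$.

\begin{proposition}\label{gr}
If $w=w_{\lambda/\eta}$ is positive, then
\[
\varphi_{\lambda/\eta}=\sgn(\overline w)\prod_{\substack{1\le i\le n\\ w(i)>i}}\Bigg(\frac{1-t}{1-\bl_i/\be_i}\prod_{i<j<w(i)}\frac{1-t\bl_i/\be_j}{1-\bl_i/\be_j}\Bigg),
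\]
and otherwise $\varphi_{\lambda/\eta}=0$. We have $\varphi_{\lambda/\eta}\ne0$ if and only if $(\Phi^k\lambda)^+/(\Phi^k\eta)^+$ is a horizontal strip for each $k=0,\dots,n-1$.
\end{proposition}

\begin{proof}
In view of (\ref{trivial}) and Lemma \ref{strips}(a), only the sign needs to be checked. Let $m$ be the number of $i\in\{1,\dots,n\}$ with $w(i)>i$. Let $c$ and $\ell$ be the numbers of crossings and of nestings. Then $m+c+\ell=nr$, so the sign in question is $(-1)^{r+c+m}=(-1)^{(n-1)r+\ell}$. The nestings correspond to the inversions of $w$. Hence $w$ is the product of the shift $i\mapsto i+r$ and $\ell$ simple affine reflections, and this sign is $\sgn(\overline w)$.
\end{proof}

The next result extends the rules for $E_{\varepsilon_j}E_\eta$ in \cite{HR,Sc} to rows of any length.

\begin{proposition}\label{onerow}
For $r\ge1$ and $1\le j\le n$,
\begin{multline*}
\E_{r\varepsilon_j}\E_\eta=\frac{(q;q)_{r-1}}{t^{j-1}(1-t)(qt^n;q)_r}\\
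\times\sum_{|\lambda|=|\eta|+r}\Big((1-q^rt^j)(1-\theta_{j-1})-(1-q^rt^{j-1})(1-\theta_j)\Big)\varphi_{\lambda/\eta}\,\E_\lambda .
\end{multline*}
\end{proposition}

\begin{proof}
For the pair $\eta=0$, $\lambda=r\varepsilon_j$ we have $w(i)=i+1$ for $i<j$, $w(j)=1+rn$, and $w(i)=i$ for $j<i\le n$. The product in Proposition \ref{gr} telescopes to
\[
\varphi_{r\varepsilon_j/0}=\frac{t^{j-1}(1-t)(qt^n;q)_r}{(1-q^rt^{j-1})(1-q^rt^j)(q;q)_{r-1}} .
\]
For this pair $\theta_k=1$ if $k\ge j$, and $\theta_k=q^rt^k$ if $k<j$. Put $V_j:=\varphi_{r\varepsilon_j/0}\E_{r\varepsilon_j}$. Corollary \ref{twist} with $\eta=0$ gives $g_r-g_r^{[k]}=(1-q^rt^k)\sum_{j>k}V_j$. Therefore
\[
V_j=\frac{g_r-g_r^{[j-1]}}{1-q^rt^{j-1}}-\frac{g_r-g_r^{[j]}}{1-q^rt^j}.
\]
Multiply by $\E_\eta$ and apply Corollary \ref{twist} again.
\end{proof}

For a composition $\mu$, define the structure constants by $E_\mu\E_\eta=\sum_\lambda c_{\mu\eta}^\lambda\E_\lambda$. The following is the nonsymmetric counterpart of Macdonald's tableau formula for the skew functions $Q_{\lambda/\mu}$ \cite[VI.7]{Mac}.

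\begin{proposition}\label{tableau}
Let
\[
\varphi^{(j)}_{\lambda/\eta}:=\varphi_{\lambda/\eta}\,\frac{1-t\bl_j/\be_j}{1-t}\prod_{i=j+1}^n\frac{\bl_i}{\be_i}.
\]
Then, in variables $u=(u_1,\dots,u_n)$,
\[
\sum_\mu\frac{d_\mu}{d'_\mu}\,c^\lambda_{\mu\eta}\,E_\mu(u;q^{-1},t^{-1})=\sum_{\eta=\lambda^0,\lambda^1,\dots,\lambda^n=\lambda}\ \prod_{j=1}^n\varphi^{(j)}_{\lambda^j/\lambda^{j-1}}\,u_j^{|\lambda^j|-|\lambda^{j-1}|}.
\]
\end{proposition}

\begin{proof}
The Cauchy identity of Mimachi and Noumi \cite{MN} states that
\[
\sum_\mu\frac{d_\mu}{d'_\mu}E_\mu(z;q,t)E_\mu(u;q^{-1},t^{-1})=K_1\cdots K_n,
\]
where
\[
K_j:=\prod_{i<j}\frac{(tz_iu_j;q)_\infty}{(z_iu_j;q)_\infty}\cdot\frac{(qtz_ju_j;q)_\infty}{(z_ju_j;q)_\infty}\cdot\prod_{i>j}\frac{(qtz_iu_j;q)_\infty}{(qz_iu_j;q)_\infty}.
\]
The identity $(1-tz_ju_j)-t(1-z_ju_j)=1-t$ gives
\[
(1-t)K_j=\sum_{r\ge0}\big(g_r^{[j]}-tg_r^{[j-1]}\big)u_j^r .
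\]
By Corollary \ref{twist}, $K_j\E_\eta=\sum_\lambda\varphi^{(j)}_{\lambda/\eta}u_j^{|\lambda|-|\eta|}\E_\lambda$. Now apply $K_1,\dots,K_n$ in turn.
\end{proof}

\section{The Pieri-type Formula for $e_r$ and the Generalised Binomial Coefficients}

For a parameter $c$, Ocneanu's trace \cite{Jo} is the family of traces $\Tr^c=\Tr^c_r$ on the algebras $\mathcal{H}_r$ determined by $\Tr^c_0(1)=1$ and
\[
\Tr^c_{r+1}(h)=\frac{1-c}{t-1}\Tr^c_r(h),\qquad\Tr^c_{r+1}(hH_r)=\Tr^c_r(h)\qquad(h\in\mathcal{H}_r).
\]
Under the specialisation $p_k(X)=(1-c^k)/(t^k-1)$ we have $\gamma_k=1-c$ for all $k\ge1$. Comparing values on the $H_\mu$ by means of (\ref{frob}), we find
\begin{equation}\label{weights}
\Tr^c(h)=\ch(h)\big|_{p_k=(1-c^k)/(t^k-1)} .
\end{equation}
For positive $w$ put
\[
C_w(y):=A_wB_w\Tr^q(\beta_w).
\]

\begin{proposition}\label{er}
For every $r$ we have $e_r\,\E_\eta=\sum_\lambda C_w(\be)\,\E_\lambda$. The sum is over those $\lambda$ for which $w=w_{\lambda/\eta}$ is positive of degree $r$.
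\end{proposition}

\begin{proof}
Multiply (\ref{mainformula}) by $s_\nu(X)$, sum over $\nu\vdash r$, and set $p_k(X)=(1-q^k)/(t^k-1)$. The kernel (\ref{cauchy}) becomes $\prod_i(1-z_i)$, whose component of degree $r$ is $(-1)^re_r$. Now use (\ref{weights}).
\end{proof}

When $r=1$ we have $\beta_w=1$, and so $C_w=\frac{1-q}{t-1}A_wB_w$. This is the case treated in \cite{B1}. When $r=2$, let $u_1,\dots,u_m$ be the ratios $x_i/y_j$ over the crossings $(i,j)$. Then (\ref{weights}) gives
\begin{equation}\label{r2}
\Tr^q(\beta_w)=\frac{1-q}{(1-t)(1-t^2)}\Bigg((t-q)\prod_{k=1}^m\frac{tu_k-1}{1-u_k}+(1-qt)\prod_{k=1}^m\frac{t-u_k}{1-u_k}\Bigg).
\end{equation}

To find the nonzero terms we use the symmetry between $r$ and $n-r$. Put $w^*(i):=2n+1-w(n+1-i)$ and $y^*_i:=1/y_{n+1-i}$. Then $w^*(i)-i=n-(w(i')-i')$, where $i'=n+1-i$. So $w$ is bounded if and only if both $w$ and $w^*$ are positive.

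\begin{lemma}\label{dual}
Let $0\le r\le n$. If $\E_\lambda$ occurs in $e_r\E_\eta$, then $w_{\lambda/\eta}$ is bounded. For bounded $w$ of degree $r$,
\[
C_w(y)=t^{(n-1)r-\binom n2}C_{w^*}(y^*).
\]
\end{lemma}

\begin{proof}
Consider the involution $(\iota f)(z):=f(t^{n-1}/z_n,\dots,t^{n-1}/z_1)$. It satisfies $\iota T_i\iota=T_{n-i}$. Using $T_iz_iT_i=tz_{i+1}$ we also get $\iota\Phi\iota=\Phi^{-1}$. Put $\eta^*:=(-\eta_n,\dots,-\eta_1)$, so that $(\overline{\eta^*})_i=t^{1-n}/\be_{n+1-i}$. The recurrences (\ref{rec}) generate every $\E_\eta$ from $\E_0=1$, and they show that $\iota\E_\eta=\E_{\eta^*}$.

Now $\iota e_r=t^{(n-1)r}e_{n-r}/e_n$ and $e_n\E_\lambda=t^{\binom n2}\E_{\lambda+(1^n)}$. Hence the coefficient of $\E_\lambda$ in $e_r\E_\eta$ is $t^{(n-1)r-\binom n2}$ times the coefficient of $\E_{\lambda^*+(1^n)}$ in $e_{n-r}\E_{\eta^*}$. The affine permutation of the latter pair is $w^*$. So Proposition \ref{er} gives the first statement.

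It also gives the second statement at $y=\be$, for all increasing $\eta$ with sufficiently large gaps. These points are Zariski dense.
\end{proof}

\begin{proposition}\label{support}
Let $|\lambda|=|\eta|+r$ with $0\le r\le n$. Then $\E_\lambda$ occurs in $e_r\E_\eta$ if and only if $w_{\lambda/\eta}$ is bounded. Equivalently, $(\Phi^k\lambda)^+/(\Phi^k\eta)^+$ is a vertical strip for each $k=0,\dots,n-1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{strips} and \ref{dual}, it remains to prove that $C_w(\be)\ne0$ when $w=w_{\lambda/\eta}$ is bounded. Clearly $A_w\ne0$. Each factor of $B_w$ has the form $b(\bl_{i'},\bl_i)$ with $i'>i$, and is nonzero by (\ref{standard}).

For the trace we set $q=t$. If $(i,j)$ is a crossing, then $\bl_i$ and $\be_j$ are distinct cells of the vertical strip $S_i$. The ratio of the upper cell to the lower one is $q^ct^d$ with $c\ge0$ and $d\ge1$. Hence $\beta_w$ has no pole at $q=t$. At $q=t$, formula (\ref{weights}) reduces to $\Tr^t=(-1)^r\chi^{(1^r)}$, and so
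\[
\Tr^q(\beta_w)\big|_{q=t}=(-1)^r\prod_{(i,j)\text{ crossing}}b(\bl_i,\be_j)\Big|_{q=t}.
\]
A factor can vanish only if $\bl_i$ is the upper cell, $c=0$ and $d=1$. That means $\be_{w(i)}=t\be_j$. By (\ref{standard}) this forces $w(i)<j$, which is false.
\end{proof}

The generalised binomial coefficients are defined in \cite{B1} by a generating function. After inverting $q$ and $t$, it reads
\[
E_\eta\prod_{i=1}^n(qz_i;q)_\infty=\sum_\lambda\binom\lambda\eta_{q^{-1},t^{-1}}t^{l(\eta)-l(\lambda)}\frac{d'_\eta(q^{-1},t^{-1})}{d'_\lambda(q^{-1},t^{-1})}E_\lambda .
\]
They are evaluated in \cite{B1} when $|\lambda|=|\eta|+1$, and recursively in \cite{B2}.

\begin{corollary}\label{binomial}
If $w=w_{\lambda/\eta}$ is positive of degree $r$, then
\[
\binom\lambda\eta_{q^{-1},t^{-1}}=(-q)^r\,t^{l(\lambda)-l(\eta)}\,\frac{d'_\lambda(q^{-1},t^{-1})\,E_\eta(t^\delta)}{d'_\eta(q^{-1},t^{-1})\,E_\lambda(t^\delta)}\,A_wB_w\Tr^0(\beta_w),
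\]
evaluated at $y=\be$. If $w$ is not positive, the binomial coefficient is zero.
\end{corollary}

\begin{proof}
Argue as in Proposition \ref{er} with $p_k(X)=q^k/(t^k-1)$. The kernel (\ref{cauchy}) becomes $\prod_i(qz_i;q)_\infty$, and $\ch$ becomes $q^r\Tr^0$ on $\mathcal{H}_r$.
\end{proof}

\section{The Coefficients that Factorise}

Say that a nonzero rational function \emph{factorises} if it is a product of a rational number, a Laurent monomial, and integer powers of cyclotomic polynomials evaluated at Laurent monomials. This includes every product and quotient of factors $1-m$ with $m$ a monomial. The property is preserved by any substitution of monomials for variables, provided the result is defined and nonzero. It is also preserved on taking the lowest nonzero coefficient with respect to one variable. We ask when $C_w$ factorises as a function of $q,t,y_1,\dots,y_n$.

Let $\sigma$ be a permutation of $\{1,\dots,n\}$. We say that $\sigma$ \emph{contains} a permutation $\pi$ if $\pi$ is obtained by erasing some letters from the cycles of $\sigma$ and renumbering the rest in order. The \emph{forbidden} permutations are
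\[
(13)(24),\qquad(13524),\qquad(14253).
\]
They are $i\mapsto i+2$ modulo $4$, and $i\mapsto i\pm2$ modulo $5$. So the list is invariant under rotating or reflecting the numbering.

\begin{lemma}\label{separable}
If $\sigma$ contains no forbidden permutation, then $\sigma(i)\in\{i-1,i,i+1\}$ for some $i$.
\end{lemma}

\begin{proof}
Since $\sigma$ does not contain $(13)(24)$, its cycles form a noncrossing partition. So some cycle is supported on an interval. If it has length at most $2$ we are done. Otherwise write it as $(v_0,v_1,\dots,v_m)$ with $v_0$ largest.

An occurrence of the pattern $2413$ or $3142$ in the word $v_1\cdots v_m$ would, together with $v_0$, give a forbidden $5$-cycle. A word avoiding these two patterns is separable \cite{BBL}, that is, it is built from single letters by direct and skew sums. The innermost such sum gives two adjacent letters with consecutive values.
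\end{proof}

\begin{proposition}\label{pattern}
Let $w$ be bounded. Then $C_w$ factorises if and only if $\overline w$ contains no forbidden permutation.
\end{proposition}

\begin{proof}
Let $\tau_w$ be the trace $\Tr^q$ of the product of the $R$-factors in $L_1\cdots L_n$. By Lemma \ref{local}, $C_w=\tau_wA_w\prod_{i<j<w(i)}b(y_j,x_i)$. So $C_w$ factorises if and only if $\tau_w$ does. The only denominators of $\tau_w$ involving $y$ have the form $y_j-ty_k$. By Proposition \ref{support}, $\tau_w\ne0$ for every bounded $w$. We begin with four observations, valid for $n\ge2$.

(i) By Lemma \ref{dual}, $\tau_w$ factorises if and only if $\tau_{w^*}$ does. The permutation $\overline{w^*}$ is the reflection of $\overline w$.

(ii) Suppose $w(i)=i$. Erasing the residue class of $i$ gives a bounded permutation $w^\circ$ of period $n-1$. Since $y_i$ belongs to no state, $\tau_w=\tau_{w^\circ}$ after renumbering the variables.

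(iii) Suppose $i<w(i)<i+n$, and suppose that $h:=w^{-1}(i)$ satisfies $w(i)-h\le n$. Define $w'$ by $w'(h)=w(i)$ and $w'(i)=i$, periodically, and by $w'=w$ elsewhere. Then $w'$ is bounded. The substitution $y_i:=y_{w(i)}$ turns the states of $w$ into those of $w'$. It also turns the two $R$-factors of $L_i$ into $R(\bu^{i-1},\bu^i)$. So it turns $\tau_w$ into $\tau_{w'}$, which equals $\tau_{w^\circ}$ for $w^\circ:=(w')^\circ$.

(iv) Suppose $w(i-1)=i$. Then (iii) applies to $i$. Moreover $y_i$ takes part in no crossing, so $\tau_w$ does not involve $y_i$. Hence $\tau_w=\tau_{w^\circ}$.

In (ii), (iii) and (iv), $\overline{w^\circ}$ is obtained from $\overline w$ by erasing the letter $i$.

\smallskip
Suppose that $\overline w$ contains no forbidden permutation. If $n=1$ then $C_w=1$. Otherwise Lemma \ref{separable} shows that (ii) or (iv) applies to $w$ or to $w^*$. So $\tau_w$ factorises, by induction on $n$.

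\smallskip
Conversely, suppose that $\tau_w$ factorises and that $\overline w$ contains a forbidden permutation. Choose such a $w$ with $n$ minimal, and assume that some letter $i$ lies outside the forbidden occurrence. If $\overline w$ fixes $i$, then (ii) applies to $w$ or to $w^*$. If not, the quantity $w(i)-w^{-1}(i)$ and the corresponding quantity for $w^*$ add up to $2n$, so (iii) applies to $w$ or to $w^*$. Either way we obtain an example of period $n-1$, contradicting minimality.

So $\overline w$ is itself forbidden. By (i) we may assume that $w(i)=i+2$, with $n=4$ or $n=5$. Then (\ref{r2}) applies with $m=n$ and $u_i=y_{i+2}/y_{i+1}$, and $q=u_1\cdots u_n$. Setting every $u_i$ equal to $s$, we conclude that
\[
(t-s^n)(ts-1)^n+(1-s^nt)(t-s)^n
\]
factorises. Its constant term in $t$ is zero, and its coefficient of $t$ is $(-1)^np(s)$, where
\[
p(s):=1-ns^{n-1}+ns^{n+1}-s^{2n}.
\]
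Hence $p$ factorises, and all its $2n$ roots lie on the unit circle. But $p(e^{\mathrm{i}\vartheta})=0$ means $\sin n\vartheta=n\sin\vartheta$, which forces $\sin\vartheta=0$. Since $n^3\ne n$, the roots $s=\pm1$ have multiplicity at most $3$. So $2n\le6$, a contradiction.
\end{proof}

If $\overline w$ contains no forbidden permutation, then the coefficient $C_w(\be)$ is a product for every $\eta$, and steps (i), (ii) and (iv) compute it. This is always the case for $r=1$ and $r=n-1$, where $\overline w$ has at most one nontrivial cycle and that cycle is monotone.

For $2\le r\le n-2$, start from $i\mapsto i+2$ with period $4$. Insert $r-2$ letters with $w(i)=i+n$ and $n-r-2$ letters with $w(i)=i$. The result is bounded of degree $r$ and contains $(13)(24)$. So $r=1$ and $r=n-1$ are the only nontrivial cases in which all the $C_w$ factorise. Proposition \ref{pattern} concerns $C_w$ as a function of the eigenvalues. A coefficient that does not factorise in this sense may still do so at a special $\eta$, such as $\eta=0$.

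\section{The Classical Limit}

Setting $q=t^\alpha$ and letting $t\to1$ turns $E_\eta$ into the nonsymmetric Jack polynomial $E_\eta(z;\alpha)$, and $\E_\eta$ into $\E^\alpha_\eta:=E_\eta(z;\alpha)/E_\eta(1^n;\alpha)$. Put $\xi_i:=\alpha\eta_i-l'_\eta(i)$ for $1\le i\le n$, and $\xi_{i+n}:=\xi_i+\alpha$. For a positive $w$ of degree $r$, define $A^\alpha_w$, $B^\alpha_w$ and $\beta^\alpha_w\in\mathbb{Q}(\alpha)[S_r]$ by making in (\ref{ABbeta}) the replacements
\[
a(y_j,y_k)\mapsto\frac1{\xi_j-\xi_k},\qquad b(y_j,y_k)\mapsto1-\frac1{\xi_j-\xi_k},\qquad H_k\mapsto s_k .
\]
The following evaluates, for all $r$, the coefficients studied by Forrester and McAnally \cite{FM}.

\begin{proposition}
Write $\beta^\alpha_w=\sum_{\sigma\in S_r}\beta^\alpha_w(\sigma)\,\sigma$, and let $\operatorname{cyc}(\sigma)$ be the number of cycles of $\sigma$. Then
\[
e_r\,\E^\alpha_\eta=\sum_\lambda A^\alpha_wB^\alpha_w\Big(\sum_{\sigma\in S_r}(-\alpha)^{\operatorname{cyc}(\sigma)}\beta^\alpha_w(\sigma)\Big)\E^\alpha_\lambda,
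\]
summed over those $\lambda$ for which $w=w_{\lambda/\eta}$ is bounded of degree $r$. Moreover, the coefficient $g^\alpha_r$ of $u^r$ in $\prod_i(1-uz_i)^{-1/\alpha}$ satisfies
\[
g^\alpha_r\,\E^\alpha_\eta=\sum_\lambda\sgn(\overline w)\prod_{\substack{1\le i\le n\\w(i)>i}}\Bigg(\frac1{\xi_{w(i)}-\xi_i}\prod_{i<j<w(i)}\frac{\xi_{w(i)}-\xi_j+1}{\xi_{w(i)}-\xi_j}\Bigg)\E^\alpha_\lambda,
\]
summed over those $\lambda$ for which $w$ is positive of degree $r$.
\end{proposition}

\begin{proof}
We have $\be_j=t^{\xi_j}$, and the $\xi_j$ are distinct polynomials in $\alpha$. So $a$ and $b$ have the stated limits, and $g_r\to g_r^\alpha$. On each standard basis element of $\mathcal{H}_r$, the value of $\Tr^q$ is a polynomial in $t$ and $(1-q)/(t-1)$. The latter tends to $-\alpha$, so $\Tr^q$ tends to the trace $\sigma\mapsto(-\alpha)^{\operatorname{cyc}(\sigma)}$ on $S_r$. Now take the limit in Propositions \ref{gr} and \ref{er}, using Lemma \ref{dual} to restrict the first sum.
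\end{proof}

\end{document}
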